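\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\def\labelenumi{(\theenumi)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BO}{\mathbb{O}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Proj}{\operatorname{Proj}}
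\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\Alt}{\operatorname{Alt}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\det}{\operatorname{det}}
\newcommand{\ul}{\underline}
\allowdisplaybreaks[3]

\title{Weighted Bergman inner products and restriction to subgroups via a single differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D=G/K\subset\fp^+$ be a bounded symmetric domain of tube type and rank $r$. A symmetric subgroup $G_1\subset G$ of holomorphic type splits $\fp^+$ as $\fp^+_1\oplus\fp^+_2$, and we suppose that $\fp^+$ and $\fp^+_2$ are simple Jordan algebras of the same rank. Nakahama computed the weighted Bergman inner products of the polynomials in $\cP_\bk(\fp^+_2)$ with exponential functions, and hence the symmetry breaking operators for $(G,G_1)$, for $\bk=(k+l,k,\ldots,k)$, for $\bk=(k,\ldots,k,k-l)$, and for all $\bk$ when $r=3$. We give one short proof of these three theorems, including the constants, the non-vanishing for all parameters, and the Euler-type transformation. A single scalar differential equation, verified by the Leibniz rule, replaces the integral representations. A comparison of degrees then gives the constant and the non-vanishing together.
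\end{abstract}

\tableofcontents

\section{Introduction}

This article gives a short proof of Nakahama's formulas \cite[Theorems 3.5, 4.6, 4.7]{N4} for weighted Bergman inner products on bounded symmetric domains. The statements are his. Our contribution is the proof, which treats the three theorems at once.

Let $D\simeq G/K\subset\fp^+$ be an irreducible bounded symmetric domain of tube type, of dimension $n$ and rank $r$, with generic norm $h$. For $\lambda>\frac{2n}{r}-1$, the \textit{weighted Bergman inner product}
\begin{equation}\label{Bergman}
\langle f,g\rangle_\lambda:=C_\lambda\int_D f(z)\overline{g(z)}\,h(z,\overline z)^{\lambda-2n/r}\,dz,\qquad \langle 1,1\rangle_\lambda=1,
\end{equation}
defines a Hilbert space $\cH_\lambda(D)$ of holomorphic functions. It carries a holomorphic discrete series representation of the universal covering group $\widetilde G$. For instance, if $G=SU(r,r)$, then $D$ is the set of strict contractions in $\fp^+=M(r,\BC)$, and the weight is $\det(I-zz^*)^{\lambda-2r}$.

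Next let $(G,G_1)$ be a symmetric pair of holomorphic type. Its involution $\sigma$ splits $\fp^+$ into the eigenspaces $\fp^+_1=(\fp^+)^\sigma$ and $\fp^+_2=(\fp^+)^{-\sigma}$. We assume that $\fp^+_2$ is simple, of tube type and of rank $r\ge2$. In the example above one may take $G_1=SO^*(2r)$, and then $\fp^+_1$ and $\fp^+_2$ consist of the alternating and the symmetric matrices. By Kobayashi \cite[Theorem 8.3]{Ko}, the restriction $\cH_\lambda(D)|_{\widetilde G_1}$ has one irreducible summand for each irreducible summand $\cP_\bk(\fp^+_2)$ of the polynomial ring $\cP(\fp^+_2)$. The intertwining operator onto this summand is called a \textit{symmetry breaking operator}. Kobayashi and Pevzner \cite{KP} showed that it is a differential operator, whose symbol is characterized by a system of differential equations (F-method). By \cite{N1}, this symbol is given by
\begin{equation}\label{aim}
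\bigl\langle f,e^{(\cdot|\overline z)}\bigr\rangle_\lambda\qquad(f\in\cP_\bk(\fp^+_2),\ z\in\fp^+).
\end{equation}

Nakahama computed (\ref{aim}) when $\bk$ has one of the following forms.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] $\bk=(k+l,k,\ldots,k)$,
\item[(b)] $\bk=(k,\ldots,k,k-l)$,
\item[(c)] $\bk=(k_1,k_2,k_3)$ is arbitrary, and $r=3$.
\end{itemize}
Form (a) was treated in \cite{N2} and completed in \cite{N4}. The formula for (c) was conjectured in \cite{N3}, and (b) and (c) are the main results of \cite{N4}. Each theorem has three parts. The first expresses (\ref{aim}) as an explicit constant times a series of hypergeometric type. The second gives the normalization that is holomorphic and non-zero for every $\lambda\in\BC$. The third is an Euler-type transformation of the series.

In \cite{N4} the series is written as a Laplace transform of an inverse Laplace transform, with a different integrand for each form, and the system of the F-method is checked under the integral signs. The constant is taken from \cite{N3}. The non-vanishing rests on explicit formulas for projections of polynomials. The transformation is derived from a Rodrigues-type formula of \cite{N3}, by divisibility and Zariski density. We know of no other proof. The more recent articles \cite{N5,OV} concern holographic operators for tensor products and the occurrence of normal derivatives, respectively.

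We proceed as follows. We contract the system of the F-method with the variable in $\fp^+_1$. For generic $\lambda$, a solution of the resulting scalar equation is determined by its restriction to $\fp^+_2$. The series solves this equation, by one application of the Leibniz rule that is common to (a), (b) and (c). This gives the formula up to a constant, and also the transformation. Finally, after clearing denominators, the ratio of the two sides of the formula is a rational function of $\lambda$ that has no poles and tends to $1$ at infinity. This gives the constant and the non-vanishing. No integral representation of the series is needed, and no projection is evaluated.

Apart from standard material on Jordan algebras \cite{FK} and on $GL(r,\BC)$, the proof uses the Faraut--Kor\'anyi formula, the Pieri rule of Enright--Wallach, and two Littlewood--Richardson rules for rectangles. It uses no result of \cite{N2,N3,N4}.

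Several ideas come from earlier work. The series, the use of the Bessel operator, and its conjugation by powers of the determinant are as in \cite{N2,N4}. Producing Pochhammer factors by commutators with the Laplace--Beltrami operator is familiar from Jack hypergeometric series \cite{Ma,BF} and from spectrum generating operators \cite{BOO}. The closest analogue of our equation is \cite[Theorem C]{CS}, where Chen and Sahi characterize Jack hypergeometric series by the difference of a diagonal operator and a raising operator. Deducing Euler's transformation from the uniqueness of a solution is classical; see \cite{Y} for several variables.

Section \ref{sec_prelim} collects the results we quote and proves three lemmas. Section \ref{sec_main} defines the series, proves the main theorem, and states its consequences for the restriction to $\widetilde G_1$.

\section{Preliminaries}\label{sec_prelim}

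Our notation is close to that of \cite{N4}. Facts on Jordan algebras stated without a reference can be found in \cite{FK}.

\subsection{Jordan algebras}

Let $\fn^+$ be a simple Euclidean Jordan algebra of rank $r$, Peirce constant $d$ and dimension $n$, so that $\frac nr=1+\frac d2(r-1)$. Let $e$ be its unit, $\Omega$ its symmetric cone, and $\fp^+$ its complexification. We write $(\cdot|\cdot)$ for the trace form, $\det$ for the determinant, $P$ for the quadratic representation, and $\{v,w,z\}:=(P(v+z)-P(v)-P(z))w$. The operators $\{v,w,\cdot\}$ span the Lie algebra of the identity component $K^\BC$ of the structure group. For $\gamma\in K^\BC$ we have
\begin{gather}
(\{v,w,z\}|z')=(z|\{w,v,z'\}),\qquad \{z,w,P(z)w\}=2P(z)P(w)z,\qquad \{z^{-1},z,w\}=2w,\label{J1}\\
(\gamma z)^{-1}={}^t\gamma^{-1}z^{-1},\qquad \partial_v(z^{-1})=-P(z^{-1})v,\qquad \partial_v\log\det(z)=(z^{-1}|v),\label{J2}
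\end{gather}
where $\partial_v$ is the derivative along $v$. The gradient is denoted by $\nabla$. In an operator such as $(P(z)\nabla|\nabla)$, all derivatives stand to the right of the coefficients.

\subsection{Space of polynomials on Jordan algebras}

Let $\BZ^r_{++}$ be the set of partitions with at most $r$ parts, and let $\epsilon_i$ denote the standard basis vectors. For $\phi,\psi\in\BC^r$ we put $|\phi|:=\sum_i\phi_i$ and $\phi^\vee:=(\phi_r,\ldots,\phi_1)$, and we write $\psi\ge\phi$ if $\psi-\phi\in(\BZ_{\ge0})^r$. Let $\ul k_j:=(k,\ldots,k)$, with $j$ entries. A scalar in place of a vector stands for the constant vector. For $\bm\in(\BZ_{\ge0})^r$ we put
\[ (\phi)_{\bm,d}:=\prod_i\Bigl(\phi_i-\frac d2(i-1)\Bigr)_{m_i},\qquad (\alpha)_j:=\alpha(\alpha+1)\cdots(\alpha+j-1), \]
and likewise for vectors of other lengths.

Fix a Jordan frame, with principal minors $\Delta_1,\ldots,\Delta_r$. For $\bm\in\BZ^r_{++}$, let $\cP_\bm=\cP_\bm(\fp^+)$ be the $K^\BC$-module generated by $\Delta_\bm:=\prod_i\Delta_i^{m_i-m_{i+1}}$, where $m_{r+1}:=0$. By the Hua--Kostant--Schmid theorem \cite[Theorem XI.2.4]{FK}, these modules are irreducible and pairwise inequivalent, and $\cP(\fp^+)=\bigoplus_\bm\cP_\bm$. They are orthogonal for the Fischer inner product, for which differentiation is adjoint to multiplication. For $\phi=\bm+\mu\in\BZ^r_{++}+\BC$ we put $\cP_\phi:=\cP_\bm\det^\mu$, a space of functions on $\Omega$, and we denote the projection onto it by $\Proj_\phi$. The substitution $z\mapsto z^{-1}$ maps $\cP_\phi$ onto $\cP_{-\phi^\vee}$.

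\begin{theorem}[Pieri rule, Enright--Wallach \cite{EW}]\label{thm_Pieri}
The span $\cP_\phi\cP_{(l,0,\ldots,0)}$ of the products is the sum of all $\cP_\psi$ with $\psi\ge\phi$, $|\psi-\phi|=l$, and $\psi_{i+1}-\phi_i\le0$ for $1\le i<r$.
\end{theorem}

The substitution $z\mapsto z^{-1}$ gives the dual rule for $\cP_\phi\cP_{(0,\ldots,0,-l)}$. In particular, multiplication by a linear form maps $\cP_\phi$ into $\bigoplus_i\cP_{\phi+\epsilon_i}$. Taking adjoints, $\partial_v$ maps $\cP_\bm$ into $\bigoplus_i\cP_{\bm-\epsilon_i}$.

By \cite[Proposition VI.4.4]{FK}, the operator $L:=\frac12(P(z)\nabla|\nabla)$ acts on $\cP_\phi$ by the scalar $c_d(\phi):=\frac12\sum_i\phi_i(\phi_i-1-d(i-1))$. Note that
\begin{equation}\label{content}
c_d(\phi+\epsilon_i)-c_d(\phi)=\phi_i-\frac d2(i-1).
\end{equation}
The next lemma is the algebraic form of a well-known property of the Laplace transform on $\Omega$.

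\begin{lemma}\label{lem_Gamma}
For $\kappa\in\BZ^r_{++}+\BC$, define a linear map $\Gamma_\kappa$ on $\bigoplus_{\phi\ge\kappa}\cP_\phi$ by
\[ (\Gamma_\kappa g)(x):=(\kappa)_{\phi-\kappa,d}\,g(x^{-1})\qquad(g\in\cP_\phi). \]
Then $\Gamma_\kappa(pg)=p(-\nabla)\Gamma_\kappa g$ for every polynomial $p$.
\end{lemma}
\begin{proof}
We may take $p(y)=(v|y)$. Then $[L,p]=(P(y)v|\nabla_y)$, which by (\ref{J2}) is $-\partial_v$ in the variable $x=y^{-1}$. On the other hand, for $g\in\cP_\phi$, (\ref{content}) gives
\[ [L,p]g=\sum_i\Bigl(\phi_i-\frac d2(i-1)\Bigr)\Proj_{\phi+\epsilon_i}(pg). \]
The $i$-th coefficient times $(\kappa)_{\phi-\kappa,d}$ is $(\kappa)_{\phi+\epsilon_i-\kappa,d}$.
\end{proof}

\subsection{Holomorphic discrete series representations}

Let $T_\lambda$ be the operator on $\cP(\fp^+)$ that acts on $\cP_\bm$ by $1/(\lambda)_{\bm,d}$. It is a rational function of $\lambda$, and it computes the inner product (\ref{Bergman}).

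\begin{theorem}[Faraut--Kor\'anyi \cite{FK0}]\label{thm_FK}
For $\Re\lambda>\frac{2n}r-1$ and $f\in\cP(\fp^+)$, we have $\langle f,e^{(\cdot|\overline z)}\rangle_\lambda=(T_\lambda f)(z)$.
\end{theorem}

For $v\in\fp^+$, the \textit{Bessel operator} is
\[ \cB_\lambda(v):=(v|P(\nabla)z)+\lambda\partial_v=[\partial_v,L]+\lambda\partial_v. \]
The following properties are known (cf.\ \cite[Section XV.2]{FK}).

\begin{lemma}\label{lem_Bessel}
\begin{enumerate}
\item $\cB_\lambda(v)T_\lambda=T_\lambda\partial_v$.
\item $\cB_{\frac nr-t}(v)\circ\det^t=\det^t\circ\,\cB_{\frac nr+t}(v)$ for $t\in\BC$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $f\in\cP_\bm$, (\ref{content}) gives $\cB_\lambda(v)f=\sum_i\bigl(\lambda+m_i-1-\frac d2(i-1)\bigr)\Proj_{\bm-\epsilon_i}\partial_vf$. The $i$-th coefficient is $(\lambda)_{\bm,d}/(\lambda)_{\bm-\epsilon_i,d}$, which proves (1). For $\bm=\ul t_r$ only $i=r$ occurs. So $\cB_{\frac nr-t}(v)$ annihilates $\det^t$ for $t\in\BZ_{\ge0}$, and hence for all $t$. In the Leibniz rule for $\cB_{\frac nr-t}(v)(\det^tf)$, the cross term is $t\det^t\,(v|\{z^{-1},z,\nabla f\})=2t\det^t\partial_vf$. This proves (2).
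\end{proof}

\subsection{Restriction to symmetric subgroups}

The pairs treated in \cite{N4} are the following, up to covering. In Case 1 we have $n=n'+n''$, $n'\ge1$, $n''\ge3$ and $r=2$. In Case 4 we have $r=3$.
{\small
\[ \begin{array}{c|cc|ccc}
\text{Case}&G&G_1&\fp^+&\fp^+_1&\fp^+_2\\ \hline
1&SO_0(2,n)&SO_0(2,n')\times SO(n'')&\BC^n&\BC^{n'}&\BC^{n''}\\
2&SU(r,r)&SO^*(2r)&M(r,\BC)&\Alt(r,\BC)&\Sym(r,\BC)\\
3&SO^*(4r)&SO^*(2r)\times SO^*(2r)&\Alt(2r,\BC)&\Alt(r,\BC)^{\oplus2}&M(r,\BC)\\
4&E_{7(-25)}&SU(2,6)&\Herm(3,\BO)^\BC&M(2,6;\BC)&\Alt(6,\BC)
\end{array} \]}%
We write $z=u+x$ with $u\in\fp^+_1$ and $x\in\fp^+_2$. The map $-\sigma\colon u+x\mapsto-u+x$ is a Jordan algebra automorphism preserving $\fn^+$, and we put $\fn^+_j:=\fn^+\cap\fp^+_j$. The subalgebra $\fp^+_2$ is simple of rank $r$, and it inherits its determinant and trace form from $\fp^+$. Let $d_2<d$ be its Peirce constant, and put
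\[ a:=d_2/2,\qquad s:=\lfloor r/2\rfloor. \]
If $r\ge3$, then $d=4a$. For $\bm\in\BZ^s_{++}$, let $\bm^2:=(m_1,m_1,\ldots,m_s,m_s(,0))\in\BZ^r_{++}$.

Let $K_1^\BC$ be the identity component of the centralizer of $\sigma$ in $K^\BC$. It acts on $\fp^+_2$ as the identity component of the structure group of $\fp^+_2$. Up to covering, it is $GL(r,\BC)$ in Case 2 and $GL(r,\BC)^2$ in Case 3. Let $W_\nu$ be the irreducible $GL(r,\BC)$-module of highest weight $\nu$. The (graded) duals of our spaces of polynomials are the following classical $K_1^\BC$-modules.
\begin{equation}\label{GL}
\begin{array}{c|ccc}
\text{Case}&\cP(\fp^+_1)^*&\cP_\nu(\fp^+_2)^*&\cP_\nu(\fp^+)^*\\ \hline
2&\bigoplus_\bm W_{\bm^2}&W_{2\nu}&W_\nu\otimes W_\nu\\
3&\bigoplus_{\bm,\bm'}W_{\bm^2}\boxtimes W_{\bm'^2}&W_\nu\boxtimes W_\nu&W^{(2r)}_{(\nu_1,\nu_1,\ldots,\nu_r,\nu_r)}
\end{array}
\end{equation}
The last entry is the restriction of an irreducible $GL(2r,\BC)$-module.

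For $\bk\in\BZ^r_{++}$ we put $k_{r+1}:=0$ and define $\hat\bk=(\hat k_1,\ldots,\hat k_r)$ by
\[ \hat k_i:=\min\{k_p+k_{p'}\mid 1\le p<p'\le r+1,\ p+p'=2i+1\}. \]
The estimate of poles in the next lemma is due to Nakahama \cite[Theorem 6.2]{N3}. We include a proof.

\begin{lemma}\label{lem_bound}
We have $\cP_\bk(\fp^+_2)\subset\bigoplus_{\bn\le\hat\bk}\cP_\bn(\fp^+)$. Hence $(\lambda)_{\hat\bk,d}T_\lambda f$ is a polynomial in $\lambda$ for $f\in\cP_\bk(\fp^+_2)$.
\end{lemma}
\begin{proof}
Suppose that $\cP_\bk(\fp^+_2)$ is not Fischer orthogonal to $\cP_\bn(\fp^+)$. Then it lies in the space of restrictions $\cP_\bn(\fp^+)|_{\fp^+_2}$. Fix $i$, and put $j:=n_i$ and $R:=(\ul j_i,\ul0_{r-i})$. Since $\Delta_R$ divides $\Delta_\bn$, the space $\cP_\bn(\fp^+)$ lies in the ideal generated by $\cP_R(\fp^+)$. By Theorem \ref{thm_Pieri}, we have $\bk\ge\nu$ for some $\nu$ with $\cP_\nu(\fp^+_2)\subset\cP_R(\fp^+)|_{\fp^+_2}$. So $j\le\hat k_i$ follows once we show that every such $\nu$, padded with zeros, satisfies
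\begin{equation}\label{selfcomp}
\nu_p+\nu_{2i+1-p}=j\qquad(1\le p\le i).
\end{equation}

In Cases 2 and 3 this follows from (\ref{GL}) and, respectively, from the following two instances of the Littlewood--Richardson rule (see \cite[Section 3]{St}, \cite{Ok}). If $W_\mu\subset W_R\otimes W_R$, then $\mu_p+\mu_{2i+1-p}=2j$ for $p\le i$. If $W_\nu\boxtimes W_{\nu'}$ occurs in the $GL(2r,\BC)$-module of highest weight $(\ul j_{2i},0,\ldots,0)$, then $\nu_p+\nu'_{2i+1-p}=j$ for $p\le2i$.

In the other cases $r\le3$. If $i=r$, then $\nu=\ul j_r$. If $(r,i)=(2,1)$, then (\ref{selfcomp}) only says that $|\nu|=j$. Let $(r,i)=(3,1)$. The space $\cP_R(\fp^+)$ is spanned by the $(z|w)^j$ with $w$ of rank $1$. The $\fp^+_2$-component $\frac12(w-\sigma w)$ of $w$ has rank at most $2$. Hence $\det(\nabla_x)$ annihilates the restrictions, and $\nu=(\nu_1,\nu_2,0)$ with $\nu_1+\nu_2=j$. Finally, the map $f\mapsto\det(z)^jf(z^{-1})$ passes from $i=1$ to $i=2$. It replaces this $\nu$ by $(j,j-\nu_2,j-\nu_1)$, which satisfies (\ref{selfcomp}) for $i=2$.
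\end{proof}

\section{Rank 3 and general rank cases}\label{sec_main}

In this section $u\in\fp^+_1$ and $x,y\in\fp^+_2$, with $y=x^{-1}$. The group $K_1^\BC$ acts by $(u,y)\mapsto(\gamma u,{}^t\gamma^{-1}y)$. The symbols $\cP_\phi$ (without argument), $\Proj_\phi$, $L$ and $\Gamma_\kappa$ now refer to functions of $y\in\fp^+_2$. Throughout we put
\[ t:=\frac nr-\lambda. \]

\subsection{Definition of the function $F(\lambda;f;z)$}

We consider the $K_1^\BC$-invariant functions
\[ q(u,y):=\frac12(u|P(y)u)=\frac12(y|P(u)y),\qquad \eta(u,y):=\frac{\det(u+x)}{\det(x)}. \]
By (\ref{J2}), the Taylor coefficients of $\eta^t$ at $u=0$ are polynomials in $y$ and $t$. Since $\eta$ is even in $u$, (\ref{J2}) also gives
\begin{equation}\label{eta}
\eta^t=1-tq+O(u^4).
\end{equation}

\begin{lemma}\label{lem_Phi}
Let $\tilde\Phi_\bm:=\Proj_{\bm^2}e^q$. Then $e^q=\sum_{\bm\in\BZ^s_{++}}\tilde\Phi_\bm$, and every $\tilde\Phi_\bm$ is non-zero.
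\end{lemma}
\begin{proof}
For $r\ge4$, the expansion follows from the invariance of $q$ and (\ref{GL}). For $r=2$, (\ref{eta}) gives $q=-\det(u)\det(y)$. For $r=3$ it gives $q=-(u^\sharp|y^{-1})\det(y)$, where $u^\sharp\in\fp^+_2$ is the adjugate of $u$. Here $\det(u)=\det(-u)=0$, so $u^\sharp$ has rank at most $1$, and $q(u,\cdot)^j\in\cP_{(j,j,0)}$.

For the non-vanishing, take the Jordan frame in $\fn^+_2$. Write $y\in\Omega\cap\fn^+_2$ as $y=\gamma e$, with $\gamma$ in the triangular group of $\fn^+$ \cite[Section VI.3]{FK}. This $\gamma$ is unique, so it commutes with $\sigma$. Also $P(y)=\gamma\,{}^t\gamma$. Thus $e^q=\BE[e^{(u|\gamma\xi)}]$ for a standard Gaussian vector $\xi$ in $\fn^+_1$, and
\[ \Delta_{\bm^2}(\nabla_u)e^q\big|_{u=0}=\BE[\Delta_{\bm^2}(\gamma\xi)]=\Delta_{\bm^2}(y)\,\BE[\Delta_{\bm^2}(\xi)]. \]
The automorphism $-\sigma$ shows that the spectrum of each principal corner of $\xi$ is symmetric about $0$. Hence $(-1)^i\Delta_{2i}(\xi)\ge0$. The inequality is strict if $\xi$ is a sum of non-zero elements of the $(2p-1,2p)$ Peirce spaces, $1\le p\le s$, and these spaces meet $\fn^+_1$ in dimension $d-d_2>0$. So the last expectation is non-zero, and $\tilde\Phi_\bm\ne0$.
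\end{proof}

From now on, $\bk\in\BZ^r_{++}+\BC$ has one of the forms (a), (b), (c) of the introduction, with $k\in\BC$ and $l\in\BZ_{\ge0}$. If it has several, we fix one. For $f\in\cP_\bk(\fp^+_2)$ we put
\[ \kappa:=-\bk^\vee,\qquad g(y):=f(y^{-1})\in\cP_\kappa,\qquad g_\phi(u,y):=\Proj_\phi(e^qg). \]
Define $S_\bm$ by $\cP_{\bm^2}\cP_\kappa=\bigoplus_{\phi\in S_\bm}\cP_\phi$, and let $S:=\bigcup_\bm S_\bm$. By Theorem \ref{thm_Pieri} and its dual, $S_\bm$ consists of the non-increasing sequences
\begin{align*}
\text{(a)}\quad&\phi=(m_1,m_1-l_1,\ldots,m_s,m_s-l_s(,-l_{s+1}))-k,&&|\bl|=l,\ \text{and }l_s\le m_s\text{ for odd }r,\\
\text{(b)}\quad&\phi=(m_1+l_1,m_1,\ldots,m_s+l_s,m_s(,l_{s+1}))-k,&&|\bl|=l,\\
\text{(c)}\quad&\phi=\kappa+(l_1+l_2,l_1+l_3,l_2+l_3),&&|\bl|=m_1,\ l_2\le k_1-k_2,\ l_3\le k_2-k_3,
\end{align*}
with $l_i\in\BZ_{\ge0}$. In each case $\phi$ determines $\bm$. So for $\phi\in S_\bm$ we have $g_\phi=\Proj_\phi(\tilde\Phi_\bm g)$, which has degree $2|\bm|=|\phi-\kappa|$ in $u$. For $\phi\in S$ we define a polynomial in $\lambda$ by
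\[ \delta_\phi:=\prod_{i\in I}\bigl(\theta+\kappa_i-a(i-1)\bigr)_{\phi_i-\kappa_i}\quad\text{in (a), (b)},\qquad
\delta_\phi:=\prod_{i=1}^3(t-|\bk|+k_i-ai)_{l_i}\quad\text{in (c)}, \]
where $I\subset\{1,\ldots,r\}$ and $\theta$ are given by
\[ \text{(a)}\quad I:=\{i\text{ even}\}\cup\{r\},\quad\theta:=t-k;\qquad\quad\text{(b)}\quad I:=\{i\text{ odd}\},\quad\theta:=t-k-a. \]
Now we set
\begin{equation}\label{def_F}
F(\lambda;f;z):=\sum_{\phi\in S}\frac{(\kappa)_{\phi-\kappa,d_2}}{\delta_\phi}\,g_\phi(u,x^{-1}).
\end{equation}
Until its convergence is proved, this is a formal power series in $u$. Its constant term is $f(x)$.

If $\bk\in\BZ^r_{++}$, then the numerator is non-zero exactly on the finite set $S^0:=\{\phi\in S\mid\phi_1\le0\}$. In this case we sum over $S^0$ only, and $F$ is a polynomial in $z$.

\begin{remark}\label{rem_dictionary}
The series (\ref{def_F}) is, term by term, that of \cite{N4}. In (c) it is $F^\downarrow(\lambda,\bk;f;z)$. In (a) and (b) it is $F^\downarrow_{l,\pm}\bigl(\begin{smallmatrix}-k\\ t-2k\end{smallmatrix};f_0;z\bigr)$, where $f(x)=\det(x)^kf_0(x^{\pm1})$, with the upper sign for (a).
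\end{remark}

The denominators $\delta_\phi$ are governed in all three cases by the function
\[ \beta(\phi):=c_{d_2}(\phi)-c_{d_2}(\kappa)+t|\bm|-c_d(\bm)\qquad(\phi\in S_\bm). \]

\begin{proposition}\label{prop_terms}
Let $\phi\in S$.
\begin{enumerate}
\item If $f\ne0$, then $g_\phi\ne0$.
\item If $\Proj_\psi(qg_\phi)\ne0$, then $\psi\in S$ and $\delta_\psi=(\beta(\psi)-\beta(\phi))\,\delta_\phi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\phi\in S_\bm$.

(1) By Lemma \ref{lem_Phi}, the polynomials $\tilde\Phi_\bm(u,\cdot)$ span a non-zero submodule of $\cP_{\bm^2}$, hence all of it. So the equivariant map $g\mapsto g_\phi$ is non-zero, by the definition of $S_\bm$. It is injective because $\cP_\kappa$ is irreducible.

(2) First we show that $\psi\in S$. For $r=2$ we have $\psi=\phi+(1,1)\in S$.

For $r=3$ we use the parametrization (c). By the dual Pieri rule, $\psi$ corresponds to some $\bl+\epsilon_i$. If this violates the bound on the $i$-th entry, then so does $\bl+\epsilon_i-\epsilon_j$ for $j\ne i$. Then $\phi$ is the only element of $S$ that contributes to $\Proj_\psi(qe^qg)$. But this projection vanishes, because the homogeneous parts of $qe^qg$ are multiples of those of $e^qg$. This is a contradiction.

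For $r\ge4$ we may assume $k=0$, after multiplying by a power of $\det$. We have a non-zero equivariant map $\cP_\kappa\to\cP(\fp^+_1)\otimes\cP_\psi$. By (\ref{GL}), there is an $\bm'$ with $W_{2\psi}\subset W_{\bm'^2}\otimes W_{2\kappa}$ in Case 2, and with $W_\psi\subset W_{\bm'^2}\otimes W_\kappa$ in Case 3. In Case 3 the Pieri rule for $GL(r,\BC)$ gives $\psi\in S_{\bm'}$. In Case 2 it shows that each $m'_p$ is an entry of $2\psi$, hence even, and that $\psi\in S_{\bm'/2}$.

Next we compute $\beta(\psi)-\beta(\phi)$. In (a) and (b), the entries of $\phi$ outside $I$ are the $m_p-k$, and $|\bm|$ increases by $1$ from $\phi$ to $\psi$. So $\bm$ changes to some $\bm+\epsilon_p$, and $\psi=\phi+\epsilon_i+\epsilon_{i'}$ with $i\in I$, where $i'=2p-1$ in (a) and $i'=2p$ in (b). Since $d=4a$ or $p=1$, (\ref{content}) gives
\begin{align*}
\beta(\psi)-\beta(\phi)&=(\phi_i-a(i-1))+(m_p-k-a(i'-1))+t-(m_p-2a(p-1))\\
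&=\theta+\phi_i-a(i-1).
\end{align*}
In (c), $\bl$ changes to $\bl+\epsilon_i$, and the two entries of $\phi$ other than $\phi_{4-i}=m_1-k_i-l_i$ increase by $1$. As $|\phi|=2m_1-|\bk|$, we get
\[ \beta(\psi)-\beta(\phi)=(|\phi|-3a)-(\phi_{4-i}-a(3-i))+t-m_1=t-|\bk|+k_i-ai+l_i. \]
In each case this is the one factor by which $\delta_\psi$ differs from $\delta_\phi$.
\end{proof}

\subsection{Results on weighted Bergman inner products}

For $\bk\in\BZ^r_{++}$ we write out $\hat\bk$ and define a monic polynomial $N(\lambda)$. Here $b:=\min\{k,l\}$ in (a), and $b:=\min\{k_3,k_1-k_2\}$ in (c).
\begin{align*}
&\text{(a), $r$ even:}&\hat\bk&=(2k+l,\ul{2k}_{s-1},\ul k_s),\\*
&&N(\lambda)&:=\bigl(\lambda+k+a-\tfrac d2s+(l,\ul0_{s-1})\bigr)_{\ul k_s,d},\\
&\text{(a), $r$ odd:}&\hat\bk&=(2k+l,\ul{2k}_{s-1},k+b,\ul k_s),\\*
&&N(\lambda)&:=\bigl(\lambda+2k+l-b-\tfrac d2s\bigr)_b\bigl(\lambda+k+a-\tfrac d2(s+1)\bigr)_{\ul k_s,d},\\
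&\text{(b), $r$ even:}&\hat\bk&=(\ul{2k}_{s-1},2k-l,\ul k_{s-1},k-l),\\*
&&N(\lambda)&:=\bigl(\lambda+k+a-\tfrac d2s\bigr)_{(\ul k_{s-1},k-l),d},\\
&\text{(b), $r$ odd:}&\hat\bk&=(\ul{2k}_s,\ul k_s,k-l),\\*
&&N(\lambda)&:=\bigl(\lambda+k+a-\tfrac d2s+(k-l,\ul0_s)\bigr)_{(l,\ul k_{s-1},k-l),d},\\
&\text{(c):}&\hat\bk&=(k_1+k_2,k_2+b,k_3),\\*
&&N(\lambda)&:=(\lambda+k_1+k_3-a)_{k_2-k_3}(\lambda+k_1+k_3-b-2a)_b(\lambda+k_2-3a)_{k_3}.
\end{align*}
In each case we read off that
\begin{equation}\label{degree}
\deg N=|\hat\bk|-|\bk|,\qquad N(\lambda)\ne0\quad\text{for }\Re\lambda\ge\frac nr-k_r.
\end{equation}

\begin{theorem}[{Nakahama \cite[Theorems 3.5, 4.6, 4.7]{N4}}]\label{thm_main}
Let $\bk\in\BZ^r_{++}+\BC$ be of the form (a), (b) or (c), and let $f\in\cP_\bk(\fp^+_2)$.
\begin{enumerate}
\item If $\bk\in\BZ^r_{++}$ and $\Re\lambda>\frac{2n}r-1$, then
\[ \bigl\langle f,e^{(\cdot|\overline z)}\bigr\rangle_\lambda=\frac{N(\lambda)}{(\lambda)_{\hat\bk,d}}F(\lambda;f;z). \]
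\item If $\bk\in\BZ^r_{++}$, then $(\lambda)_{\hat\bk,d}\langle f,e^{(\cdot|\overline z)}\rangle_\lambda$ is a polynomial in $\lambda$. If $f\ne0$, its value at every $\lambda\in\BC$ is a non-zero polynomial in $z$.
\item Suppose that $\delta_\phi\ne0$ for all $\phi\in S$, or that both $\bk$ and $\bk-t$ lie in $\BZ^r_{++}$. Then
\[ F\Bigl(\frac nr-t;f;z\Bigr)=\det(z)^tF\Bigl(\frac nr+t;f\det^{-t};z\Bigr)\qquad(z\in\Omega), \]
and both series converge absolutely.
\end{enumerate}
\end{theorem}

The quotient $N(\lambda)/(\lambda)_{\hat\bk,d}$ is the constant denoted in \cite{N4} by $C^{d,d_2}_{r,\pm}(\lambda,k,l)$ in (a) and (b), and by $C^{d,d_2}(\lambda,\bk)$ in (c). The second alternative in (3) is the factorization for $t=1,\ldots,k_r$ stated there.

The proof rests on one scalar operator. Let $\{v_\alpha\}$ be an orthonormal basis of $\fn^+_1$, and put $\cD_\lambda:=\frac12\sum_\alpha(u|v_\alpha)\cB_\lambda(v_\alpha)$. We substitute $z=u+x$ and $\nabla=\nabla_u+\nabla_x$. The terms with an odd number of arguments from $\fp^+_1$ vanish, so
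\[ \cD_\lambda=A+\lambda E+q(u,\nabla_x),\qquad E:=\frac12(u|\nabla_u), \]
where, by (\ref{J1}) and (\ref{J2}),
\[ A:=\frac12(P(u)\nabla_u|\nabla_u)+\frac12(\{u,\nabla_u,x\}|\nabla_x)=\frac12(P(u)\nabla_u|\nabla_u)-\frac12(\{\nabla_u,u,y\}|\nabla_y). \]
The operator $A$ preserves the degree in $u$. It acts on $y$ only through the operators $\{v_\alpha,u,\cdot\}$, which lie in the Lie algebra of $K_1^\BC$. Hence $A$ commutes with every $\Proj_\phi$.

\begin{proposition}\label{prop_equation}
\begin{enumerate}
\item For all but countably many $\lambda$, a formal power series in $u$ with coefficients in $\bigoplus_{\phi\in\kappa+\BZ^r}\cP_\phi$ that is annihilated by $\cD_\lambda$ is determined by its constant term.
\item If $\delta_\phi\ne0$ for all $\phi\in S$, then $\cD_\lambda F(\lambda;f;z)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The operator $q(u,\nabla_x)$ raises the degree in $u$. So if the lowest term of a non-zero solution has degree $j>0$, then $-j\lambda/2$ is an eigenvalue of $A$. There are only countably many eigenvalues, because $A$ preserves the finite-dimensional spaces obtained by fixing $\phi$ and the degree in $u$.

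(2) We have $\nabla_uq=P(y)u$ and $\nabla_yq=P(u)y$. Put
\[ w:=P(y)P(u)y=\tfrac12\{\nabla_uq,u,y\},\qquad \omega:=(w|\nabla_yq)=(P(u)\nabla_uq|\nabla_uq). \]
Both equalities follow from (\ref{J1}); for the second, $2(w|P(u)y)=(P(y)u|\{u,y,P(u)y\})$. The Leibniz rule gives
\begin{align}
L(e^qg)&=e^q\bigl(Lg+(Lq)g+\tfrac12\omega g+(w|\nabla_yg)\bigr),\label{LeibL}\\
A(e^qg)&=e^q\bigl((Aq)g-\tfrac12\omega g-(w|\nabla_yg)\bigr).\label{LeibA}
\end{align}
Since $q(u,\cdot)\in\cP_{(1,1,0,\ldots,0)}$, we have $Lq=-aq$. To find $Aq$, we take the part of degree $2$ in $u$ of the identity $\cD_{\frac nr-\tau}\det(z)^\tau=0$ from Lemma \ref{lem_Bessel}\,(2). By (\ref{eta}) and Lemma \ref{lem_Gamma}, it reads
\[ \tau\Bigl(A+\frac nr-\tau\Bigr)\bigl(q\det(x)^\tau\bigr)=q(u,\nabla_x)\det(x)^\tau=\tau(\tau+a)\,q\det(x)^\tau. \]
Dividing by $\tau$ and letting $\tau\to0$, we get $Aq=(a-\frac nr)q$. Thus (\ref{LeibA}) becomes
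\begin{equation}\label{key1}
(A+\lambda E)(e^qg)=-e^q(Y+2Z),\qquad Y:=(t-a)qg+(w|\nabla_yg),\quad Z:=\tfrac14\omega g.
\end{equation}

Next, $c_{d_2}(\bm^2)=2c_d(\bm)-a|\bm|$ and $\sum_\bm|\bm|\tilde\Phi_\bm=qe^q$. So (\ref{LeibL}) with $1$ in place of $g$ gives $\sum_\bm c_d(\bm)\tilde\Phi_\bm=\frac14\omega e^q$. Let $H:=\sum_{\phi\in S}\beta(\phi)\Proj_\phi$. Then
\[ H(e^qg)=L(e^qg)-e^qLg+tqe^qg-\tfrac14\omega e^qg=e^q(Y+Z). \]
Now $H$ commutes with $E$, and we have $qe^qg=E(e^qg)$, $EY=Y$ and $EZ=2Z$. Therefore
\begin{equation}\label{key2}
[H,q](e^qg)=(E-q)\bigl(e^q(Y+Z)\bigr)=e^q(Y+2Z).
\end{equation}

Let $\Psi:=\sum_{\phi\in S}g_\phi/\delta_\phi$. By Proposition \ref{prop_terms}\,(2), $q\Psi$ has no components outside $S$. For $\psi\in S$, the same proposition together with (\ref{key1}) and (\ref{key2}) gives
\[ \delta_\psi\Proj_\psi(q\Psi)=\sum_{\phi\in S}(\beta(\psi)-\beta(\phi))\Proj_\psi(qg_\phi)=\Proj_\psi[H,q](e^qg)=-(A+\lambda E)g_\psi. \]
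That is, $(A+\lambda E+q)\Psi=0$. Finally $F=\Gamma_\kappa\Psi$. The map $\Gamma_\kappa$ commutes with $A$ and $E$, and it turns $q$ into $q(u,\nabla_x)$ by Lemma \ref{lem_Gamma}. Hence $\cD_\lambda F=0$.
\end{proof}

We also need the common denominator of the terms of $F$.

\begin{lemma}\label{lem_lcm}
For $\bk\in\BZ^r_{++}$, the least common multiple of the $\delta_\phi$, $\phi\in S^0$, is $N(\lambda)$.
\end{lemma}
\begin{proof}
The description of $S$ gives the following bounds on $S^0$. They bound the length of each Pochhammer symbol in $\delta_\phi$.

In (b), $\phi_i\le0$, and $\phi_r\le l-k$ if $r$ is odd. For $i\in I$, these bounds are all attained by $(\ul0_{r-1},-l)$ if $r$ is even, and by $(\ul0_{r-1},l-k)$ if $r$ is odd.

In (a), $\phi_i\le0$ and $\phi_r\le\phi_1-l\le-l$. If $r$ is even, these bounds are all attained by $(\ul0_{r-1},-l)$. If $r$ is odd, then also $\phi_r\le-k$, so $\phi_r\le b-k-l$. The bounds are then attained by $(\ul0_{r-1},-k-l)$ for all $i\ne r$, and by $(\ul0_{r-2},-b,b-k-l)$ for all $i\ne r-1$. The symbols with $i=r-1$ and $i=r$ are coprime, since their factors $\theta+\alpha$ have $\alpha\ge-k-a(r-2)$ and $\alpha<-k-a(r-1)$ respectively.

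In (c), $\bl\le(k_3,b,k_2-k_3)$. These bounds are attained by $\bl=(k_3,0,k_2-k_3)$ for $i\ne2$, and by $\bl=(k_3-b,b,k_2-k_3)$ for $i\ne1$. The symbols with $i=1$ and $i=2$ are coprime, since their factors $t-|\bk|+\alpha$ have $\alpha\ge k_1-a$ and $\alpha<k_1-2a$ respectively.

So in every case the least common multiple is the product of the symbols of maximal length. Substituting $t=1+\frac d2(r-1)-\lambda$ and using $(\alpha)_j=(-1)^j(1-\alpha-j)_j$, we find that this product is $\pm N(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}\,(1), (2)]
Let $f\ne0$. By Theorem \ref{thm_FK} we have to compute $T_\lambda f$. By Schur's lemma, $(T_\lambda f)|_{u=0}=C(\lambda)f$ for a rational function $C(\lambda)$. By the definition of $T_\lambda$, we have $\lambda^{|\bk|}C(\lambda)\to1$ as $\lambda\to\infty$. Since $f$ does not depend on $u$, Lemma \ref{lem_Bessel}\,(1) gives $\cD_\lambda T_\lambda f=0$. Proposition \ref{prop_equation} now shows that $T_\lambda f=C(\lambda)F(\lambda;f;\cdot)$ as rational functions of $\lambda$. We write this as
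\[ (\lambda)_{\hat\bk,d}T_\lambda f=\rho(\lambda)\,N(\lambda)F(\lambda;f;\cdot),\qquad \rho(\lambda):=\frac{(\lambda)_{\hat\bk,d}\,C(\lambda)}{N(\lambda)}. \]

The $g_\phi$ are linearly independent by Proposition \ref{prop_terms}\,(1). The polynomials $N/\delta_\phi$, $\phi\in S^0$, have no common zero by Lemma \ref{lem_lcm}. So $N(\lambda)F(\lambda;f;\cdot)$ is a polynomial in $\lambda$ that vanishes for no $\lambda\in\BC$. The left hand side is a polynomial in $\lambda$ by Lemma \ref{lem_bound}. Hence $\rho$ has no poles. By (\ref{degree}), $\rho(\lambda)\to1$ as $\lambda\to\infty$. Therefore $\rho=1$, which proves both (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}\,(3)]
Replacing $(t,\bk,f)$ by $(-t,\bk-t,f\det^{-t})$ shifts $\kappa$ and $S$ by $t$, multiplies the $g_\phi$ by $\det(y)^t$, and leaves the denominators unchanged. So if no $\delta_\phi$ vanishes, the assertion is
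\begin{equation}\label{Euler}
\sum_{\phi\in S}\frac{(\kappa)_{\phi-\kappa,d_2}}{\delta_\phi}g_\phi=\eta^t\sum_{\phi\in S}\frac{(\kappa+t)_{\phi-\kappa,d_2}}{\delta_\phi}g_\phi.
\end{equation}
Both sides have constant term $g$. Both are annihilated by $\cD_\lambda$, by Proposition \ref{prop_equation}\,(2) and Lemma \ref{lem_Bessel}\,(2). By Proposition \ref{prop_equation}\,(1) they agree, as formal power series in $u$, for all but countably many $t$. Their coefficients are rational in $t$, so they agree whenever no $\delta_\phi$ vanishes.

Next suppose that $\bk$ and $\bk-t_0$ lie in $\BZ^r_{++}$. By symmetry we may assume $0\le t_0\le k_r$. The sum $J$ of the $\cP_\phi$ with $\phi\in\BZ^r$ and $\phi_1>0$ is stable under multiplication by polynomials in $y$. So modulo $J$, both sums in (\ref{Euler}) may be restricted to $S^0$. The remaining denominators divide $N$, and by (\ref{degree}) we may put $t=t_0$. The two sides become $F(\frac nr-t_0;f;z)$ and $\det(z)^{t_0}F(\frac nr+t_0;f\det^{-t_0};z)$. These are polynomials in $z$, so they have no components in $J$. Hence they are equal.

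It remains to prove the convergence of (\ref{def_F}) on $\Omega$ when no $\delta_\phi$ vanishes. By equivariance we may assume $x=e$. Then $e\pm u\in\Omega$, so the spectral norm of $u$ satisfies $|u|_\infty^2<\varrho$ for some $\varrho<1$. For $t=-\frac nr$ and $f=\det^t$, the formal identity (\ref{Euler}) is the binomial formula
\[ \sum_\bm\Bigl(\frac nr\Bigr)_{\bm,d}\tilde\Phi_\bm=\eta^{-n/r}. \]
Let $\Sigma_2$ be the Shilov boundary of $D\cap\fp^+_2$. For $y\in\Sigma_2$ the element $y^{-1}$ is a maximal tripotent of $\fp^+$, so $\eta(\zeta u,y)\ne0$ for $|\zeta|\le\varrho^{-1/2}$. Put $\bm!:=\prod_pm_p!$, so that $\bm!\le(\frac nr)_{\bm,d}$. Cauchy's estimate in $\zeta$ and the orthogonality of the $\cP_{\bm^2}$ in $L^2(\Sigma_2)$ give
\[ \bm!\,\Vert\tilde\Phi_\bm(u,\cdot)\Vert_{L^2(\Sigma_2)}=O(\varrho^{|\bm|}). \]
Multiply $g$ by a power of $\det$ to obtain a polynomial $g'$; this does not change the values at $e$. Since $\Sigma_2$ is a compact homogeneous space, for $\phi\in S_\bm$ we have
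\[ |g_\phi(u,e)|\le(\dim\cP_\phi)^{1/2}\,\Vert g'\Vert_{L^\infty(\Sigma_2)}\Vert\tilde\Phi_\bm(u,\cdot)\Vert_{L^2(\Sigma_2)}. \]
The vector $\phi-\kappa-\bm^2$ is bounded. So by Stirling's formula, up to factors of polynomial growth in $|\bm|$, the numerator in (\ref{def_F}) is at most $(\bm!)^2$ in absolute value, and $|\delta_\phi|$ is at least $\bm!$. Both $\dim\cP_\phi$ and the number of terms with a given $|\bm|$ grow polynomially. Hence (\ref{def_F}) converges absolutely. So does the Taylor series of $\eta^t$, and (\ref{Euler}) is an identity of functions on $\Omega$.
\end{proof}

\begin{example}
Let $r=3$, $\bk=(k,k,k)$ and $f=\det^k$. Then $S$ consists of the $\phi=(j,j,0)-k$ with $j\ge0$, and $g_\phi=q^jg/j!$, $\delta_\phi=(t-2k-a)_j$. Thus
\[ F(\lambda;\det^k;z)=\det(x)^k\,{}_2F_1\biggl(\begin{matrix}-k,\,-k-a\\ t-2k-a\end{matrix};q(u,x^{-1})\biggr). \]
Here $\eta=1-q$, and Theorem \ref{thm_main}\,(3) is Euler's transformation. For $k\in\BZ_{\ge0}$, the last denominator is $\pm(\lambda+k-3a)_k$, and the constant is $(\lambda+k-3a)_k/(\lambda)_{(2k,k,k),d}$.
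\end{example}

\subsection{Results on restriction of $\cH_\lambda(D)$ to subgroups}

We close by recalling how Theorem \ref{thm_main} yields the symmetry breaking operators of \cite[Sections 3.4, 4.3]{N4}. Let $\bk\in\BZ^r_{++}$ be of the form (a), (b) or (c), let $V_\bk$ be a $K_1^\BC$-module isomorphic to $\cP_\bk(\fp^+_2)$, and let $D_1:=D\cap\fp^+_1$. Take a non-zero $\mathrm K\in\cP_\bk(\fp^+_2)\otimes V_\bk$ with $\mathrm K({}^t\gamma^{-1}x)=\gamma\mathrm K(x)$ for $\gamma\in K_1^\BC$.

Let $\cO_\lambda(D)$ be the space of all holomorphic functions on $D$, with the action of $\widetilde G$ of parameter $\lambda\in\BC$ and lowest $\widetilde K$-type $\chi^{-\lambda}$. Let $\cO_\lambda(D_1,V_\bk)$ be the corresponding representation of $\widetilde G_1$ with lowest $\widetilde K_1$-type $\chi^{-\lambda}\otimes V_\bk$. By \cite[Theorem 3.10\,(1)]{N1} and Theorem \ref{thm_FK}, the map $\varphi\mapsto((T_\lambda\mathrm K)(\nabla)\varphi)|_{D_1}$ intertwines these two representations for $\lambda>\frac{2n}r-1$.

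\begin{corollary}
\begin{enumerate}
\item For $\lambda>\frac{2n}r-1$, the operator $\cF_{\lambda,\bk}\varphi:=(F(\lambda;\mathrm K;\nabla)\varphi)|_{D_1}$ is a symmetry breaking operator. For every $\lambda\in\BC$, $N(\lambda)\cF_{\lambda,\bk}$ is a non-zero $\widetilde G_1$-intertwining operator $\cO_\lambda(D)\to\cO_\lambda(D_1,V_\bk)$.
\item For $j=1,\ldots,k_r$ we have $\cF_{\frac nr-j,\bk}=\cF_{\frac nr+j,\bk-j}\circ\det(\nabla)^j$, where the operator on the right is defined with $\mathrm K\det^{-j}$.
\item For $1\le i\le r$ and $j\in\BZ_{\ge0}$, the submodule $\bigoplus_{n_i\le j}\cP_\bn(\fp^+)$ of $\cO_{\frac d2(i-1)-j}(D)_{\widetilde K}$ contains $\cP_\bk(\fp^+_2)$ if and only if $j\ge\hat k_i$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Theorem \ref{thm_main}\,(1), (2), since the intertwining relation is holomorphic in $\lambda$. Part (2) is Theorem \ref{thm_main}\,(3). In (3), the condition is sufficient by Lemma \ref{lem_bound}. Conversely, if all components $\Proj_\bn f\in\cP_\bn(\fp^+)$ of a non-zero $f\in\cP_\bk(\fp^+_2)$ had $n_i<\hat k_i$, then $(\lambda)_{\hat\bk,d}T_\lambda f$ would vanish at $\lambda=\frac d2(i-1)-\hat k_i+1$. This contradicts Theorem \ref{thm_main}\,(2).
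\end{proof}

\begin{thebibliography}{99}
\bibitem{BF} T.~H.~Baker and P.~J.~Forrester, \textit{The Calogero--Sutherland model and generalized classical polynomials}. Comm. Math. Phys. \textbf{188} (1997), 175--216.
\bibitem{BOO} T.~Branson, G.~\'Olafsson and B.~{\O}rsted, \textit{Spectrum generating operators and intertwining operators for representations induced from a maximal parabolic subgroup}. J. Funct. Anal. \textbf{135} (1996), 163--205.
\bibitem{CS} H.~Chen and S.~Sahi, \textit{Differential equations for Macdonald's hypergeometric series}. arXiv:2510.10875.
\bibitem{EW} T.~J.~Enright and N.~R.~Wallach, \textit{A Pieri rule for Hermitian symmetric pairs II}. Pacific J. Math. \textbf{216} (2004), no.~1.
\bibitem{FK0} J.~Faraut and A.~Kor\'anyi, \textit{Function spaces and reproducing kernels on bounded symmetric domains}. J. Funct. Anal. \textbf{88} (1990), 64--89.
\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \textit{Analysis on symmetric cones}. Oxford University Press, 1994.
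\bibitem{Ko} T.~Kobayashi, \textit{Multiplicity-free theorems of the restrictions of unitary highest weight modules with respect to reductive symmetric pairs}. Progr. Math. \textbf{255}, Birkh\"auser, 2008, 45--109.
\bibitem{KP} T.~Kobayashi and M.~Pevzner, \textit{Differential symmetry breaking operators I, II}. Selecta Math. (N.S.) \textbf{22} (2016), 801--845, 847--911.
\bibitem{Ma} I.~G.~Macdonald, \textit{Hypergeometric functions I}. arXiv:1309.4568.
\bibitem{N1} R.~Nakahama, \textit{Construction of intertwining operators between holomorphic discrete series representations}. SIGMA \textbf{15} (2019), 036.
\bibitem{N2} R.~Nakahama, \textit{Computation of weighted Bergman inner products on bounded symmetric domains and restriction to subgroups}. SIGMA \textbf{18} (2022), 033.
\bibitem{N3} R.~Nakahama, \textit{Computation of weighted Bergman inner products on bounded symmetric domains and Parseval--Plancherel-type formulas under subgroups}. SIGMA \textbf{19} (2023), 049.
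\bibitem{N4} R.~Nakahama, \textit{Computation of weighted Bergman inner products on bounded symmetric domains and restriction to subgroups II}. arXiv:2406.01905.
\bibitem{N5} R.~Nakahama, \textit{Holographic operators for the tensor products of the spaces of holomorphic functions on Hermitian symmetric spaces of tube type}. arXiv:2603.21472.
\bibitem{Ok} S.~Okada, \textit{Applications of minor summation formulas to rectangular-shaped representations of classical groups}. J. Algebra \textbf{205} (1998), 337--367.
\bibitem{OV} B.~{\O}rsted and J.~A.~Vargas, \textit{Symmetry breaking differential operators and discrete series}. arXiv:2609.19082.
\bibitem{St} R.~P.~Stanley, \textit{Symmetries of plane partitions}. J. Combin. Theory Ser. A \textbf{43} (1986), 103--113.
\bibitem{Y} Z.~Yan, \textit{A class of generalized hypergeometric functions in several variables}. Canad. J. Math. \textbf{44} (1992), 1317--1338.
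\end{thebibliography}

\end{document}
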